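\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Quark momentum and spin over the Dirac sea: a gauge invariant decomposition with exact commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Are the gauge invariant quark momentum and angular momentum still operators when the Dirac sea is present? Can they be defined in a strong gluon field? Can they close the whole Poincar\'e algebra? We show that no quark momentum built from a covariant derivative is an operator on the Fock space of a nonzero magnetic field. We then construct a decomposition whose quark terms are self-adjoint and obey the canonical algebra exactly, for massive quarks and every smooth short-range gluon field. The Dirac Hamiltonian extends to a full gauge invariant Poincar\'e algebra of quark operators {\it if and only if the field has no zero mode}.
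\end{abstract}

\maketitle

\section{Introduction}

Polarized lepton scattering showed in 1988 that the quark helicity supplies only a small part of the proton spin~\cite{EMC}. To ask where the rest lies, one must first define the quark and gluon parts of the momentum and angular momentum. Wang, Sun, Chen and Zhang~\cite{WSCZ}, developing the proposal of Chen {\it et al.}~\cite{Chen}, ask that the definition be gauge invariant, obey the canonical commutation relations, and keep as much Poincar\'e covariance as possible. They write $\bm A=\bm A_{pure}+\bm A_{phys}$ and take $\bm p-\bm A_{pure}$ as the quark momentum. In QCD they obtain this split only as a perturbation series. They also hold that the quark operators cannot close the full Poincar\'e algebra.

Other authors changed the split, or moved terms between quarks and gluons~\cite{Waka,Hatta}; see the reviews~\cite{LL,Hatta26}. In these proposals the quark momentum remains a covariant derivative, and the commutators are computed formally. Beyond perturbation theory, the Gribov ambiguity~\cite{Gribov} is regarded as an obstruction even to defining a gauge invariant quark field~\cite{LM,Choi}.

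In this paper we show that a covariant derivative cannot satisfy the canonical quantization rule once the Dirac sea is included, and we find a replacement that does. We work on a time slice. The quark field is fully quantized, while the gluon potential is the smooth argument of the state functional and may have any strength. Section II proves the negative result. Sections III and IV construct the new decomposition, and Section V settles the question of the Poincar\'e algebra.

\section{The Dirac sea and the failure of the local quark operators}

We absorb the coupling into the potential and put
\begin{equation}
\bm p=-i\nabla,\qquad \bm D=\nabla-i\bm A,\qquad \bm B=\nabla\times\bm A-i\bm A\times\bm A,\qquad
\bm A^g=g\bm Ag^{-1}+ig\nabla g^{-1}.
\end{equation}
Let $S^\mu$ denote the smooth functions with $|\partial^\alpha f|\le c_\alpha\langle x\rangle^{-\mu-|\alpha|}$ for all $\alpha$, where $\langle x\rangle=(1+r^2)^{1/2}$ and $r=|\bm x|$. Fix $1<\rho<2$. A {\it field} is any $U(1)$ or $SU(N)$ potential $\bm A\in S^\rho$. Gauge transformations satisfy $\nabla g\in S^\rho$, and so have a limit $g_\infty$ at infinity. They may have any winding number. We treat one flavor of mass $m>0$; further flavors are simply added.

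The Dirac Hamiltonian on $L^2(\mathbb R^3;\mathbb C^4\otimes\mathbb C^N)$ satisfies
\begin{equation}
H_A=\bm\alpha\cdot(\bm p-\bm A)+\beta m,\qquad H_A^2=[\bm\Sigma\cdot(\bm p-\bm A)]^2+m^2\ge m^2. \label{H}
\end{equation}
Let $\Pi_A$ be its positive spectral projection. Let ${\cal F}_A$ be the Fock space whose vacuum has all negative levels filled. This choice is forced in any irreducible representation where the Dirac evolution has an energy bounded below. Indeed, the annihilation operators lower the energy by at least $m$, so they annihilate every state within $m/2$ of the bottom of the spectrum.

We use two standard facts.

(i) If a unitary $u$ carries one such projection into another, there is a unique unitary $\Gamma(u)$ between the Fock spaces that sends vacuum to vacuum and $\psi^\dagger(f)$ to $\psi^\dagger(uf)$. It obeys $\Gamma(uu')=\Gamma(u)\Gamma(u')$.

(ii) The map $\psi^\dagger(f)\to\psi^\dagger(uf)$ is unitarily implemented within ${\cal F}_A$ if and only if $u\Pi_Au^{-1}-\Pi_A$ is Hilbert--Schmidt~\cite{SS}.

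We say that a one-particle generator $T$ {\it exists on} ${\cal F}_A$ if some self-adjoint $\hat T$ satisfies $e^{-it\hat T}\psi^\dagger(f)e^{it\hat T}=\psi^\dagger(e^{-itT}f)$ for all $t$. This is the meaning of a canonical generator.

The known equal-time decompositions take the quark momentum and total angular momentum to be
\begin{equation}
\bm p-\bm C,\qquad \bm x\times(\bm p-\bm C)+\tfrac12\bm\Sigma. \label{local}
\end{equation}
Jaffe and Manohar~\cite{JM} have $\bm C=0$. The advantage is the canonical algebra, and the drawback is gauge dependence. Ji~\cite{Ji} has $\bm C=\bm A$, which is gauge invariant but loses the algebra. A flat $\bm C=\bm A_{pure}$, of Coulomb or Wilson line type, appears to have both advantages. However, all these choices share one defect.

{\bf (A)} {\it Let $\bm C$ be any smooth potential, depending on $\bm A$ in any way. If $\bm B\not\equiv0$, no component of $\bm p-\bm C$ exists on ${\cal F}_A$. A component of the angular momentum in Eq.~(\ref{local}) exists only if $\bm A$ is symmetric about that axis up to a gauge transformation.}

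Let $T$ be one of these components. Then $e^{-itT}$ is a rigid motion followed by a smooth color rotation, obtained by integrating $\bm C$ along the orbit. Hence $e^{-itT}H_Ae^{itT}=H_{A'}$, where $\bm A'$ is a gauge transform of the moved field. We claim that
\begin{equation}
K=\Pi_A-\Pi_{A'}\ \text{ is Hilbert--Schmidt only if }\ \bm A'=\bm A. \label{HS}
\end{equation}
By (ii), this gives the stated symmetry. For a translation it makes ${\rm tr}\,\bm B^2$ constant along lines, so $\bm B=0$ by its decay.

The Abelian form of Eq.~(\ref{HS}) is due to Ruijsenaars~\cite{Ruij} and Deckert {\it et al.}~\cite{DDMS}, and the non-Abelian phenomenon is known from Mickelsson and Rajeev~\cite{MR}. Here $\bm A'$ need not decay, so we give a direct proof.

Suppose $\bm A'\ne\bm A$. Choose a real $f\in C_c^\infty$ and a unit color vector $e$ with $\bm M=\int f^2e^\dagger(\bm A'-\bm A)e\,d^3x\ne0$. Put $\bm k=k\bm n$ with $|\bm n|=1$, and $Q_\pm=(1\pm\bm\alpha\cdot\bm n)/2$. Take unit spinors $u_\pm=Q_\pm u_\pm$, let $\xi_\pm=f\,u_\pm\otimes e$, and define
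\begin{equation}
F=e^{i\bm k\cdot\bm x}\Big(\xi_++\frac{Q_-H_A\xi_+}{2k}\Big),\qquad
F'=e^{i\bm k\cdot\bm x}\Big(\xi_--\frac{Q_+H_{A'}\xi_-}{2k}\Big).
\end{equation}
Since $e^{-i\bm k\cdot\bm x}(H_A-k)e^{i\bm k\cdot\bm x}=H_A-2kQ_-$, we have
\begin{equation}
(H_A-k)F=e^{i\bm k\cdot\bm x}\Big(Q_+H_A\xi_++\frac{H_AQ_-H_A\xi_+}{2k}\Big),\qquad \|(H_A-k)^2F\|=O(1).
\end{equation}
The spectral theorem then gives $\|(1-\Pi_A)F\|=O(k^{-2})$. In the same way $\|\Pi_{A'}F'\|=O(k^{-2})$. Therefore, uniformly in $\bm n$,
\begin{equation}
\langle F',KF\rangle=\langle F',F\rangle+O(k^{-2})=\frac{u_-^\dagger\,\bm\alpha\cdot\bm M\,u_+}{2k}+O(k^{-2}).
\end{equation}
Choose $u_-$ along $Q_-\bm\alpha\cdot\bm M\,u_+$. The numerator becomes $|\bm n\times\bm M|$, so $\|KF\|\ge c/k$ for large $k$ in an open cone.

Now $F$ is a combination, with bounded coefficients, of finitely many functions $e^{i\bm k\cdot\bm x}f_j$, where the $f_j\in C_c^\infty$ do not depend on $\bm k$. If $K$ were Hilbert--Schmidt, its singular value expansion and Plancherel's theorem would give
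\begin{equation}
\int d^3k\,\|Ke^{i\bm k\cdot\bm x}f_j\|^2\le(2\pi)^3\|K\|_{HS}^2\sup|f_j|^2<\infty.
\end{equation}
But $\int d^3k/k^2$ diverges over the cone. This proves (A).

The spin $\bm\Sigma/2$ by itself fails already at $\bm A=0$. There $K$ is a nonzero function of $\bm p$, which is never Hilbert--Schmidt. This reflects the pair creation term in Eq.~(4) of Ref.~\cite{WSCZ}.

\section{What can replace the pure gauge potential?}

The local operators fail because they do not preserve the sea. We therefore first separate quarks from antiquarks by the Foldy--Wouthuysen transformation, which is exact in a magnetic field~\cite{FW}:
\begin{equation}
U_A=\frac{|H_A|+\beta H_A}{\sqrt{2|H_A|(|H_A|+m)}},\qquad U_AH_AU_A^\dagger=\beta|H_A|,\qquad U_A\Pi_A=\frac{1+\beta}2U_A. \label{FW}
\end{equation}
Unitarity and these identities follow from $\beta H_A+H_A\beta=2m$ and $[\beta,|H_A|]=0$, so they hold with color too. It remains to remove the gauge dependence without mixing the two eigenspaces of $\beta$.

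We begin with QED. Here $\bm A_{pure}=\nabla\theta$ with $\theta\to0$ at infinity, and Dirac's phase $e^{i\theta}$ does what is needed. This phase can be written as a M{\o}ller wave operator,
\begin{equation}
e^{i\theta}=\Omega_\pm,\qquad \Omega_\pm=\mathop{\text{s-lim}}_{t\to\pm\infty}e^{ith}e^{-itp^2},\qquad h=(\bm p-\bm A_{pure})^2. \label{Om}
\end{equation}
The reason is that $h=e^{i\theta}p^2e^{-i\theta}$, and a free wave packet leaves for the region where $\theta$ vanishes. The limit $\Omega_\pm$ makes sense even if the potential in $h$ is not flat. This is what allows the extension to QCD.

{\bf (B)} {\it Let $h=(\bm p-\bm C)^2+Z\ge0$, where $\bm C\in S^\rho$ and $Z\in S^{1+\rho}$ are Hermitian matrices and $\bm C$ acts on color only. Then $\Omega_\pm$ exist, are strongly continuous in $(\bm C,Z)$, and are isometries onto $(\ker h)^\perp$. If $Z=0$, they are unitary.}

For scalar potentials this is classical. We check that the arguments of Enss~\cite{Enss} and of Kato, Ikebe and Uchiyama~\cite{Kato} hold for matrices of any size and strength.

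{\it Existence.} The difference $V=h-p^2$ is of first order, with coefficients $O(\langle x\rangle^{-\rho})$. If $\hat f\in C_c^\infty(\mathbb R^3\setminus0)$, nonstationary phase gives $\|Ve^{-itp^2}f\|\le c\langle t\rangle^{-\rho}$, locally uniformly in $(\bm C,Z)$. Hence
\begin{equation}
\Omega_\pm f=f+i\int_0^{\pm\infty}e^{ith}Ve^{-itp^2}f\,dt \label{Cook}
\end{equation}
converges and is continuous in the coefficients. By density the $\Omega_\pm$ are strongly continuous isometries, and $h\Omega_\pm=\Omega_\pm p^2$.

{\it Completeness.} Let $P_\pm$ be the projections on the positive and negative spectrum of $\bm x\cdot\bm p+\bm p\cdot\bm x$. Perry's estimate~\cite{Perry} says that for $\chi\in C_c^\infty(0,\infty)$ there is $v>0$ such that, for every $l$,
\begin{equation}
\|1_{\{r<v|t|\}}e^{-itp^2}\chi(p^2)P_\pm\|\le c_l\langle t\rangle^{-l}\qquad(\pm t>0). \label{Perry}
\end{equation}
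Thus the integral in Eq.~(\ref{Cook}), applied to $\chi(p^2)P_\pm$, converges in norm. Its integrand is compact, so $(\Omega_\pm-1)\chi(p^2)P_\pm$ is compact. Since $V$ is relatively compact, $\chi(h)-\chi(p^2)$ is compact too.

Let $f$ lie in the continuous subspace of $h$ and be orthogonal to the range of $\Omega_+$. That range reduces $h$, so we may assume $f=\chi(h)f$ with $\chi$ real. By Wiener's theorem there are $t_j\to+\infty$ such that $f_j=e^{-it_jh}f$ tends weakly to zero. Then
\begin{equation}
\|f\|^2=\langle f_j,\Omega_+\chi(p^2)P_+f_j\rangle+\langle P_-\chi(p^2)e^{-it_jp^2}\Omega_-^\dagger f,f_j\rangle+o(1).
\end{equation}
The first term is zero, and the second tends to zero by the adjoint of Eq.~(\ref{Perry}). So $f=0$. The same argument applies to $\Omega_-$. Both ranges are therefore the continuous subspace.

{\it Eigenvalues.} Suppose $hf=\lambda f$ with $\lambda>0$ and $0\ne f\in L^2$. Pass to the radial gauge $\bm x\cdot\bm C=0$, and regard $w(r)=rf(r\bm\omega)$ as a vector in $L^2(S^2)$. Then
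\begin{equation}
w''+(\lambda-r^{-2}{\cal D}^\dagger{\cal D}-Z)w=0,\qquad {\cal D}=\nabla_\omega-ir\bm C.
\end{equation}
Fix $r_0>0$ with $w(r_0)\neq0$. In this gauge $\partial_r(r\bm C)=\bm B_C\times\bm x$, where $\bm B_C$ is the magnetic field of $\bm C$. Thus $\|{\cal D}'\|\le c/r$ and $\|Z\|\le c/r^2$ for $r\ge r_0$. The function
\begin{equation}
G=\|w'\|^2+\lambda\|w\|^2-r^{-2}\|{\cal D}w\|^2
\end{equation}
is integrable on $(r_0,\infty)$, because $f$ and its covariant gradient are in $L^2$. Differentiating and using the Cauchy--Schwarz inequality,
\begin{equation}
(rG)'\ge(\lambda-r^2\|Z\|^2-\|{\cal D}'\|^2)\|w\|^2\ge0
\end{equation}
for large $r$. Integrability then forces $G\le0$ for all large $r$.

Next put $\varphi=3\nu r^{1/3}$, $y=e^\varphi w$, and
\begin{align}
G_\nu&=\|y'\|^2+(\lambda+\varphi'^2-r^{-1})\|y\|^2-r^{-2}\|{\cal D}y\|^2\nonumber\\
&=e^{2\varphi}\big[G+\varphi'(\|w\|^2)'+(2\varphi'^2-r^{-1})\|w\|^2\big]. \label{Gnu}
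\end{align}
The equation for $w$ gives, for $r\ge r_0$ and with $c$ independent of $\nu$,
\begin{align}
r^{-3/2}(r^{3/2}G_\nu)'={}&\Big(4\varphi'+\frac3{2r}\Big)\|y'\|^2+\Big(\frac{3\lambda}{2r}+\frac{\nu^2}{6r^{7/3}}-\frac1{2r^2}\Big)\|y\|^2+\frac{\|{\cal D}y\|^2}{2r^3}\nonumber\\
&+2{\rm Re}\langle y',(\varphi''+Z-r^{-1})y\rangle-2r^{-2}{\rm Re}\langle{\cal D}y,{\cal D}'y\rangle\nonumber\\
\ge{}&\Big[\frac{3\lambda}{2r}+\frac{\nu^2}{6r^{7/3}}-c\Big(\frac1{r^2}+\frac\nu{r^{8/3}}+\frac1{\nu r^{4/3}}\Big)\Big]\|y\|^2.
\end{align}
For large $\nu$ the last bracket is positive on all of $[r_0,\infty)$, and $G_\nu(r_0)>0$. Hence $G_\nu>0$ on that half-line.

Since $\|w\|^2$ is integrable, there are arbitrarily large $r$ with $(\|w\|^2)'\le0$. For large $r$ we also have $2\varphi'^2<1/r$ and $G\le0$. At such points Eq.~(\ref{Gnu}) gives $G_\nu\le0$, a contradiction. So $h$ has no positive eigenvalue.

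Finally, if $Z=0$ and $hf=0$, then $f$ is covariantly constant. Thus $|f|$ is constant and $f=0$. This proves (B).

\section{Decomposition of the momentum and angular momentum over the Dirac sea}

Since flatness is no longer needed, the nonlinear equations for $\bm A_{pure}$ need not be solved. It is enough to use the covariant Biot--Savart law,
\begin{equation}
\bm a=\bm D\times\bm\eta,\qquad -\bm D^2\bm\eta=\bm B,\qquad \bm\eta\to0\ \text{at infinity}, \label{BS}
\end{equation}
with $\bm D$ in the adjoint representation.

This linear problem has exactly one solution for every field. Solve it first on a ball with zero boundary values. Kato's inequality $-\Delta|\bm\eta|\le|\bm B|$ and the maximum principle give
\begin{equation}
|\bm\eta|\le(-\Delta)^{-1}|\bm B|\le c\langle x\rangle^{1-\rho},
\end{equation}
independently of the radius. Interior elliptic estimates allow the radius to tend to infinity. Rescaled to balls of radius $\langle x\rangle/2$, they also give $\bm\eta\in S^{\rho-1}$. Uniqueness follows from the maximum principle. The same bounds hold for any source in $S^{1+\rho}$, locally uniformly in $\bm A$. The resolvent identity then shows that $\bm a\in S^\rho$ depends smoothly on $\bm A$. By uniqueness, $\bm a[\bm A^g]=g\bm a[\bm A]g^{-1}$. In QED $\bm a$ equals $\bm A_{phys}$, and in QCD the two agree to first order.

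We now take
\begin{equation}
h=(\bm p-\bm A+\bm a)^2,\qquad \Omega_A=\Omega_+\frac{1+\beta}2+\Omega_-\frac{1-\beta}2,\qquad W_A=\Omega_A^\dagger U_A. \label{W}
\end{equation}
By (B), $W_A$ is unitary for every field. It is strongly continuous in $\bm A$, because $\Omega_A$ is, and because $U_A$ is built from bounded continuous functions of $H_A$, whose gap never closes. Its three basic properties are
\begin{equation}
W_A\Pi_A=\frac{1+\beta}2W_A,\qquad W_{A^g}=g_\infty W_Ag^{-1},\qquad W_{RA}=u_RW_Au_R^{-1}. \label{cov}
\end{equation}
Here $R$ is a rigid motion and $u_R$ is its usual action on spinors.

The first property follows from Eq.~(\ref{FW}) and $[\beta,\Omega_A]=0$. For the second, $U_A$ and $h$ are conjugated by $g$, and $(g^{-1}-g_\infty^{-1})e^{-itp^2}\to0$ strongly. Hence $\Omega_{A^g}=g\Omega_Ag_\infty^{-1}$. The third holds because $u_R$ commutes with $p^2$ and $\beta$.

The quark momentum, orbital angular momentum (OAM) and spin are defined as the second quantizations
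\begin{equation}
\bm P_q=\int\!:\!\psi^\dagger W_A^\dagger\,\bm p\,W_A\psi\!:,\qquad
\bm L_q=\int\!:\!\psi^\dagger W_A^\dagger(\bm x\times\bm p)W_A\psi\!:,\qquad
\bm S_q=\int\!:\!\psi^\dagger W_A^\dagger\frac{\bm\Sigma}2W_A\psi\!:. \label{quark}
\end{equation}

{\bf (C)} {\it For every field these operators are gauge invariant and self-adjoint on ${\cal F}_A$, and they annihilate its vacuum. They generate a unitary representation of the canonical algebra,}
\begin{gather}
[L_q^i,L_q^j]=i\epsilon_{ijk}L_q^k,\qquad [S_q^i,S_q^j]=i\epsilon_{ijk}S_q^k,\qquad [L_q^i,P_q^j]=i\epsilon_{ijk}P_q^k,\nonumber\\
[P_q^i,P_q^j]=[S_q^i,P_q^j]=[S_q^i,L_q^j]=0. \label{alg}
\end{gather}
{\it On states obeying Gauss's law,}
\begin{equation}
\bm P=\bm P_q+\bm P_g,\qquad \bm J=\bm S_q+\bm L_q+\bm J_g,\qquad \bm J_g=\bm S_g+\bm L_g, \label{sum}
\end{equation}
{\it with the gluon terms of Eq.~(\ref{glue}). All terms are gauge invariant, and every gluon term commutes with every quark term. The pair $\bm P_g,\bm J_g$ obeys the Euclidean algebra.}

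The groups generated by $\bm p$, $\bm x\times\bm p$ and $\bm\Sigma/2$ commute with $\beta$. After conjugation by $W_A$ they therefore commute with $\Pi_A$. By (i), $\Gamma$ lifts them to ${\cal F}_A$ with no phase. Stone's theorem then gives self-adjoint generators obeying Eq.~(\ref{alg}), without Schwinger terms. Gauge invariance follows from Eq.~(\ref{cov}), since $g_\infty$ commutes with the three free operators.

A state of the whole system is a functional $\Psi[\bm A]\in{\cal F}_A$. Gauss's law and the action of a rigid motion are
\begin{equation}
\Psi[\bm A^g]=\Gamma(g)\Psi[\bm A]\quad(g_\infty=1),\qquad (R\Psi)[\bm A]=\Gamma(u_R)\Psi[R^{-1}\bm A].
\end{equation}
Put $\Phi[\bm A]=\Gamma(W_A)\Psi[\bm A]$. All values of $\Phi$ lie in one fixed Fock space, that of the projection $(1+\beta)/2$. By Eq.~(\ref{cov}),
\begin{equation}
\Phi[\bm A^g]=\Phi[\bm A],\qquad (R\Phi)[\bm A]=\Gamma(u_R)\Phi[R^{-1}\bm A]. \label{fact}
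\end{equation}
The quarks have dropped out of Gauss's law. A rigid motion is now the product of two commuting actions, and each preserves that law. The action on the value of $\Phi$ is generated by $\bm P_q$ and $\bm L_q+\bm S_q$. The action on its argument defines $\bm P_g$ and $\bm J_g$.

Let $\bm X$ be the vector field of the motion. The Lie derivative of $\bm A$ along $\bm X$ is $\bm B\times\bm X+\bm D(\bm X\cdot\bm A)$. The last term is a gauge transformation that vanishes at infinity, so it does not change $\Phi$. On smooth functionals we thus have the first two of the formulas
\begin{equation}
\bm P_g=\int\bm E\times\bm B,\qquad \bm J_g=\int\bm x\times(\bm E\times\bm B),\qquad \bm S_g=\int\bm E\times\bm a,\qquad \bm L_g=\bm J_g-\bm S_g. \label{glue}
\end{equation}
The last two are definitions. Color is summed, and $\bm E=i\delta/\delta\bm A$ stands to the right and acts on $\Phi$. It is the dressed electric field. On $\Psi$ itself such a derivative has no direct meaning, because of Eq.~(\ref{HS}).

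The covariance of $\bm a$ shows that $\bm S_g$ and $\bm L_g$ preserve Gauss's law, commute with $\bm P_g$, and are vectors under $\bm J_g$. In the representation $\Phi$ the quark operators do not depend on $\bm A$, so they commute with all of Eq.~(\ref{glue}). This proves (C).

The relation to Ref.~\cite{WSCZ} is simple. In QED, Eq.~(\ref{Om}) gives $W_A=e^{-i\theta}U_A$, so the one-particle operators are
\begin{equation}
U_A^\dagger(\bm p-\bm A_{pure})U_A,\qquad U_A^\dagger\,\bm x\times(\bm p-\bm A_{pure})\,U_A,\qquad \tfrac12U_A^\dagger\bm\Sigma U_A.
\end{equation}
As $m\to\infty$, $U_A\to1$ strongly, and the operators of Ref.~\cite{WSCZ} are recovered. For the free Maxwell field, Eq.~(\ref{glue}) coincides with the photon terms of that reference. Result (A) shows that at finite $m$ some correction to the quark terms is unavoidable.

\section{The full Poincar\'e algebra and the zero modes}

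The momentum just defined need not commute with the Dirac Hamiltonian. A second choice of $h$ repairs this. By a {\it zero mode} we mean a nonzero $L^2$ solution of $\bm\Sigma\cdot(\bm p-\bm A)f=0$. Let $\hat H_A$ be the normal ordered Dirac Hamiltonian on ${\cal F}_A$.

{\bf (D)} {\it If $\bm A$ has no zero mode, $\hat H_A$ is the time translation generator of a unitary representation of the Poincar\'e group on ${\cal F}_A$. All ten generators are gauge invariant, and the momentum and angular momentum split as in Eqs.~(\ref{quark}) and (\ref{alg}). If $\bm A$ has a zero mode, no representation has $\hat H_A$ as this generator, even after adding a constant. For any $\bm A$, the field $\tau\bm A$ has zero modes only for a discrete set of real $\tau$.}

Suppose there is no zero mode. In Eq.~(\ref{W}) use instead
\begin{equation}
h=[\bm\Sigma\cdot(\bm p-\bm A)]^2=(\bm p-\bm A)^2-\bm\Sigma\cdot\bm B. \label{Pauli}
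\end{equation}
This commutes with $\beta$, and by (B) its wave operators are unitary. The proofs of Eqs.~(\ref{cov}), (\ref{alg}) and (\ref{fact}) are unchanged. In addition, $|H_A|=\sqrt{h+m^2}$ gives
\begin{equation}
W_AH_AW_A^\dagger=\beta\sqrt{p^2+m^2}.
\end{equation}
The right side is the energy in the free Dirac representation of the Poincar\'e group, conjugated by $U_0$~\cite{Foldy}. That representation has momentum $\bm p$ and angular momentum $\bm x\times\bm p+\bm\Sigma/2$. It commutes with $\beta$ and with constant color matrices. Conjugating it by $W_A$ and applying $\Gamma$ proves the first part.

Now suppose there is a zero mode. We may take it with $\beta f=\pm f$, so that $H_Af=\pm mf$. Then $\hat H_A$ has the eigenvalues $0$ and $m$. Any operator $P^0=\hat H_A+{\rm const}$ thus has an eigenvalue $\varepsilon\ne0$.

Assume that $P^0$ belongs to a unitary representation. Let $Q(s)$ be the joint spectral projection of $(P^0,P^3)$ on the line
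\begin{equation}
p^0\cosh s-p^3\sinh s=\varepsilon.
\end{equation}
It is the boost of $Q(0)$, so it is strongly continuous in $s$. For given $(p^0,p^3)$ this equation is a nontrivial polynomial equation of degree at most two in $e^s$. Hence three distinct lines have no common point, and $Q(0)Q(s)Q(2s)=0$ for $s\neq0$. Letting $s\to0$ gives $Q(0)=0$, a contradiction.

For the last part we follow the idea of Balinsky and Evans~\cite{BE}. A zero mode $f$ of $\tau\bm A$ makes $\bm\Sigma\cdot\bm p\,f$ an eigenvector of $\bm\Sigma\cdot\bm A\,(\bm\Sigma\cdot\bm p)^{-1}$ with eigenvalue $1/\tau$. This operator is compact. Indeed, Hardy's inequality bounds the contribution of $r>r_1$ by $cr_1^{1-\rho}$, and the remainder is a norm limit of Hilbert--Schmidt operators. So such $\tau$ cannot accumulate, and (D) is proved. Fields with zero modes do exist~\cite{LY}.

With the choice (\ref{Pauli}), $\bm P_q$ and $\bm L_q$ are the values a quark would have after leaving the frozen field. This is an exact, rotationally covariant form of Burkardt's picture of the canonical OAM~\cite{Burk}. We check that it gives the Wilson line operator for a fast quark, using the high-velocity method of Enss and Weder~\cite{EW}.

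Let $Y(\bm x)$ solve $\bm n\cdot\bm D\,Y=0$, with $Y\to1$ as $\bm n\cdot\bm x\to+\infty$. Then $\tilde V=Y^\dagger hY-p^2$ contains no derivative along $\bm n$, so it commutes with $e^{ik\bm n\cdot\bm x}$. Its coefficients are bounded, and they are $O(d^{-\rho})$ in the half-space $\bm n\cdot\bm x>d$.

Let $\hat f\in C_c^\infty$ and let $k$ be large. The packet $e^{-itp^2}e^{ik\bm n\cdot\bm x}f$ is concentrated in $|\bm x-2kt\bm n|<kt$. Outside this region its norm, and that of its transverse gradient, is $O((1+kt)^{-2})$. The argument of Eq.~(\ref{Cook}), applied to $e^{ith}Ye^{-itp^2}$, gives
\begin{equation}
\|(\Omega_+-Y)e^{ik\bm n\cdot\bm x}f\|\le c\int_0^\infty(1+kt)^{-\rho}dt=O(1/k).
\end{equation}
Also $k^{-1}e^{-ik\bm n\cdot\bm x}H_Ae^{ik\bm n\cdot\bm x}\to\bm\alpha\cdot\bm n$ in the strong resolvent sense. Hence $U_A$, conjugated in the same way, tends strongly to $(1+\beta\bm\alpha\cdot\bm n)/\sqrt2$.

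Both $\bm n\cdot\bm\Sigma$ and $\bm n\cdot(\bm x\times\bm p)$ commute with this matrix and with the plane wave. On fast quark states, $\bm\alpha\cdot\bm n=1$, the groups generated by the longitudinal spin and OAM therefore converge strongly to those generated by
\begin{equation}
\tfrac12\bm n\cdot\bm\Sigma,\qquad \bm n\cdot\big[\bm x\times(\bm p-iY\nabla Y^\dagger)\big].
\end{equation}
These are the helicity and the Wilson line OAM of Ref.~\cite{Hatta}, with the line drawn along $\bm n$ in the frozen field.

\section{Discussions}

Four points about the meaning and the limits of these results should be made.

(1) The tools are known. Besides the work cited above, Langmann and Mickelsson~\cite{LaMi} used field dependent conjugations to second quantize the Dirac evolution, and Sevostyanov~\cite{Sev} studied wave operators for the non-Abelian curl. We claim no novelty for the simple formula (\ref{BS}). What is new, as far as we know, is the application (A) to all local decompositions, the dressing (\ref{W}) with the exact decomposition (C), and the criterion (D).

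(2) The field $W_A\psi$ carries global color, is invariant under all gauge transformations with $g_\infty=1$, and has canonical anticommutators. It is defined for every $\bm A$, and all Gribov copies give the same field. This does not contradict Refs.~\cite{Gribov,LM}. Their obstruction concerns a dressing by a color matrix at each point, which would fix the gauge. In QCD the operator $W_A$ is not of that kind.

(3) The two terms $\bm S_g$ and $\bm L_g$ do not separately obey the angular momentum algebra. Contrary to the claim in Ref.~\cite{WSCZ}, this already fails for free photons~\cite{vEN}, and no-go theorems exclude such a split for massless bosons~\cite{PQ}. The three commuting angular momenta in (C) are $\bm S_q$, $\bm L_q$ and $\bm J_g$. The decomposition also refers to a chosen frame. The generators in (D) are not conserved once the gluon field is allowed to evolve.

(4) We have not constructed a measure on continuum gluon fields or renormalized gluon loops. The gluon relations are therefore identities on smooth functionals, while the quark relations are operator statements on ${\cal F}_A$. Massless quarks and light-front quantization are not covered. Result (A) says that the local operators are not canonical generators; it does not forbid the use of their renormalized matrix elements. Our quark spin is of Foldy--Wouthuysen type and differs from the axial charge measured in deep inelastic scattering. Matching the new operators to measured distributions in the interacting theory remains open.

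\end{document}
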